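\documentclass{elsarticle}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sigmas}{\bm{\sigma}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Near-Optimal Isometry Bounds for Hierarchical Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hierarchical measurement operator mixes the outputs of several sub-level matrices through a top-level matrix with $M$ rows. Flinth, Gro\ss, Roth, Eisert and Wunder established its restricted isometry property on $(s,\sigma)$-sparse vectors with $M$ of order $s$, or of order $(\mu s)^2$ if the sub-level matrices have coherence $\mu$. They asked whether the square can be removed. We prove that, up to logarithms, $\mu s+\sigma$ sub-Gaussian rows suffice for every fixed family of restricted isometries. More precisely, $\mu s$ can be replaced by a quantity that bounds the number of rows of any successful top-level matrix from below. We also show that the square is unavoidable for Gaussian matrices if the bound may not depend on the block sizes. Finally, for randomly signed sub-level matrices with bounded entries, we determine the required number of measurements up to logarithms for every top-level matrix.
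\end{abstract}

\maketitle

\section{Introduction}

In compressed sensing, a structured signal is reconstructed from few linear measurements. The standard way to guarantee success is to show that the measurements almost preserve the norms of all signals with that structure \cite{FR}. For $s$-sparse signals, this is quantified by the \emph{restricted isometry (RIP) constant} $\delta_s(A)$, the supremum of $\abs{\norm{Ac}^2-1}$ over $s$-sparse unit vectors $c$. This paper concerns its two-level version. Throughout, $\K$ is $\R$ or $\C$.

\begin{defi}[Hierarchical sparsity and HiRIP]
Let $1\le s\le N$ and $1\le\sigma_i\le n_i$. A vector $x=(x_1,\dots,x_N)$ with blocks $x_i\in\K^{n_i}$ is \emph{$(s,\sigmas)$-sparse} if it has no more than $s$ non-zero blocks and $x_i$ has no more than $\sigma_i$ non-zero entries. We write $\Sigma$ for the set of such vectors with $\norm{x}\le1$. The \emph{HiRIP constant} of a linear map $H$ is
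\[
\delta_{s,\sigmas}(H)=\sup_{x\in\Sigma}\big\lvert\norm{Hx}^2-\norm{x}^2\big\rvert .
\]
\end{defi}

If $\delta_{3s,3\sigmas}(H)<1/\sqrt3$, the HiHTP algorithm recovers all $(s,\sigmas)$-sparse signals, robustly against noise \cite{HiHTP}. Flinth, Gro\ss, Roth, Eisert and Wunder \cite{FGREW} studied the HiRIP for the following maps.

\begin{defi}[Hierarchical measurement operator]
A \emph{top-level matrix} $A=[a_1,\dots,a_N]\in\K^{M\times N}$ and \emph{sub-level matrices} $B_i\in\K^{m\times n_i}$ define the operator
\[
Hx=\sum_{i=1}^N a_i\otimes B_ix_i\in\K^M\otimes\K^m .
\]
\end{defi}

In a communication system, $B_i$ is the code book of user $i$, and $a_i$ lists the channel gains from that user to $M$ antennas. Put $\beta=\max_i\delta_{\sigma_i}(B_i)$. The main theorem of Ref.~\cite{FGREW} (Theorem 2.1 there) reads
\begin{equation}\label{eq:old}
\delta_{s,\sigmas}(H)\le\beta+(1+\beta)\,\delta_s(A).
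\end{equation}
The right-hand side can be below one only if $M\ge s$. Call the family $(B_i)$ \emph{$\mu$-incoherent} if $\abs{\sprod{B_iz_i,B_jz_j}}\le\mu$ for all $i\ne j$ and all unit vectors $z_i,z_j$ that are $\sigma_i$- and $\sigma_j$-sparse. For such families, a refinement of \eqref{eq:old} shows that a Gaussian $A$ with about $(\mu s)^2$ rows is enough \cite[Theorem 3.2 and Proposition 3.3]{FGREW}. The authors suspected that the square comes from their method, and left its removal open.

Our results are phrased in terms of two one-sided quantities, neither of which has to be close to one.

\begin{defi}[Squared restricted norms]
We set
\[
\kappa_B=\sup_{x\in\Sigma}\Big\lVert\sum_{i=1}^NB_ix_i\Big\rVert^2,\qquad
\kappa_A=\sup\{\norm{Ac}^2:\ c\text{ is $s$-sparse},\ \norm c\le1\}.
\]
\end{defi}

Clearly $\kappa_A\le1+\delta_s(A)$. For a $\mu$-incoherent family, expanding the square and using $\sum_{i\ne j}\norm{x_i}\norm{x_j}\le(s-1)\norm x^2$ gives, as in Ref.~\cite{Survey},
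\begin{equation}\label{eq:kappa}
\kappa_B\le1+\beta+(s-1)\mu .
\end{equation}

\paragraph{Contributions}
Let $\sigma=\max_i\sigma_i$, and ignore logarithmic factors. Our first result, Theorem~\ref{th:main}, states that $\kappa_B+\sigma$ sub-Gaussian rows suffice for any fixed family $(B_i)$ with $\beta\le 1$. By \eqref{eq:kappa}, the requirement $\min\{s,(\mu s)^2\}$ of Ref.~\cite{FGREW} can thus be replaced by $\mu s+\sigma$. Three lower bounds accompany the theorem: every top-level matrix needs $\kappa_B/6$ rows, an additive term depending on the block sizes is necessary, and no single top-level matrix achieves the linear rate for all families at once.

Our second result, Theorem~\ref{th:signs}, allows an arbitrary top-level matrix with normalized columns. If the $B_i$ have bounded entries and randomly signed rows, then $m$ of order $\sigma\kappa_A$ suffices. This condition is also necessary.

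\paragraph{Prior work}
For Kronecker products, where all $B_i$ coincide, \eqref{eq:old} goes back to Ref.~\cite{Kron}. The quadratic bound is restated in the survey \cite{Survey}, and \eqref{eq:old} is applied to blind demixing in Ref.~\cite{Bisparse}. We are not aware of a later improvement for general hierarchical operators.

The closest result concerns fusion frames \cite{BKR}. In our terms, this is the special case in which the $B_i$ are isometries and $n_i=\sigma_i=\sigma$. There, Ayaz, Dirksen and Rauhut \cite{ADR} proved a restricted isometry property for sub-Gaussian $A$ under the condition
\begin{equation}\label{eq:ADR}
M\gtrsim(\mu s+\log^2s)(\sigma+\log N),
\end{equation}
and expressed the belief that the factor $\sigma$ is suboptimal. Theorem~\ref{th:main} turns the product of $\mu s$ and $\sigma$ into their sum, at the price of more logarithms. If $n_i=1$, then $H$ is a Khatri--Rao product; see Refs.~\cite{KM,FJ} for that case. Randomly modulated tight frames, which are related to Theorem~\ref{th:signs}, are treated in Ref.~\cite{ZGSL}.

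Like Refs.~\cite{ADR,ZGSL}, we reduce the problem to covering numbers through the chaos inequality of Krahmer, Mendelson and Rauhut \cite{KMR}. The new ingredient is the covering estimate in Lemma~\ref{lem:cover}. Its proof uses matrix multiplicative weights \cite{AK} and the trace-exponential method of Ahlswede and Winter \cite{AW} in its greedy form \cite{WX}. The idea of bounding a covering number by counting the runs of such an iteration appears, for a different problem, in work of Dadush, Jiang and Reis \cite{DJR}.

\paragraph{Outline}
Section~\ref{sec:top} treats random top-level matrices and Section~\ref{sec:sub} randomly signed sub-level matrices. Section~\ref{sec:conclusion} lists what remains open. The central argument is given in Section~\ref{sec:top}, and the other proofs are collected in Section~\ref{sec:proofs}.

\paragraph{Notation}
We write $[k]=\{1,\dots,k\}$, $n=\max_in_i$, and
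\[
r=\max_i\sigma_i\log(en_i/\sigma_i),\qquad L=\log(eNr).
\]
Thus $\sigma_i\le r\le n$ and $\binom{n_i}{\sigma_i}\le e^r$. For matrices, $\norm\cdot$ is the operator norm and $\norm\cdot_F$ the Frobenius norm. The covering number $\cN(\mathcal W,u)$ is the least number of closed operator-norm balls of radius $u$, with arbitrary centres, that cover $\mathcal W$. A \emph{sub-Gaussian} vector or matrix has independent real entries of mean zero and variance one, with a common bound on their sub-Gaussian norms. Constants, including those hidden in $\lesssim$, depend at most on that bound.

\section{HiRIP-properties for random top-level matrices}\label{sec:top}

We begin with the main theorem.

\begin{theo}\label{th:main}
Fix sub-level matrices with $\beta\le1$. Let $A=G/\sqrt M$ with $G$ sub-Gaussian. For $\K=\C$ we also allow $A=(G+\mathrm iG')/\sqrt{2M}$ with an independent copy $G'$. There is a constant $C$ such that, for $\delta,\epsilon\in(0,1)$ and
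\begin{equation}\label{eq:main}
M\ge C\delta^{-2}\big(\kappa_BL^3+rL^4+\log(2/\epsilon)\big),
\end{equation}
we have $\delta_{s,\sigmas}(H)\le\beta+\delta$ with probability at least $1-\epsilon$. For a $\mu$-incoherent family, $\kappa_B$ may be replaced by $\mu s$ in \eqref{eq:main}.
\end{theo}

As an example, let $\mu s=\sigma=\sqrt s$, with $N$ and $n$ polynomial in $s$. Both results of Ref.~\cite{FGREW}, and also \eqref{eq:ADR}, then ask for at least order $s$ rows. Condition \eqref{eq:main} asks for $\sqrt s$ rows, up to logarithms.

The proof requires an operator-norm cover of the matrices $[B_1x_1,\dots,B_Nx_N]$. Describing each column separately costs about $r$ bits per column, which leads to a product as in \eqref{eq:ADR}. We instead describe only a few columns exactly. These determine a short list of Euclidean seminorms, and the other columns are rounded in those seminorms at a total cost governed by $\kappa_B$.

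\begin{lem}\label{lem:cover}
Let $T_1,\dots,T_k$ be non-empty subsets of the unit ball of a real Euclidean space, with $\sum_i\abs{T_i}\le P$ and $P\ge3$. Suppose that $\norm{[v_1,\dots,v_k]}^2\le\kappa$ whenever $v_i\in T_i$. Fix $c\in\R^k$ with $\norm c\le1$, and put
\[
\mathcal V=\{[c_1v_1,\dots,c_kv_k]:v_i\in T_i\},\qquad \ell=\log(ek\log P).
\]
Then, for $0<u\le1$,
\[
\log\cN(\mathcal V,32u)\lesssim\frac{\kappa+\ell\log P}{u^2}+k\log\frac{2\ell}u .
\]
\end{lem}

We use four standard facts.
\begin{itemize}
\item[(F1)] Given $q$ subspaces of dimension at most $2k$, there is a linear map $\Phi$ into $\R^d$, with $3\le d\lesssim k+\log q$, such that $\frac12\norm y\le\norm{\Phi y}\le\norm y$ on each of them. This follows from \cite[Lemma 5.1]{BDDW}, a union bound and rescaling.
\item[(F2)] (Sudakov, \cite[Theorem 7.4.1]{V}.) If the points of a finite set $T\subset\R^d$ have mutual distances at least $u$ and $g$ is standard Gaussian, then $\log\abs T\le C_0u^{-2}(\E\max_{v\in T}\sprod{g,v})^2$.
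\item[(F3)] (Golden--Thompson, see \cite{Tropp}.) For symmetric $X,Y$, we have $\tr e^{X+Y}\le\tr(e^Xe^Y)$.
\item[(F4)] (Matrix Chernoff, \cite[Theorem 5.1.1]{Tropp}.) Independent $d\times d$ matrices with $0\preceq Z_i\preceq bI$ satisfy $\E\norm{\sum_iZ_i}\le(e-1)\norm{\sum_i\E Z_i}+b\log d$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
By scaling, we may assume $\norm c=1$. Apply (F1) to the at most $P^{2k}$ subspaces spanned by $2k$ points of $\bigcup_iT_i$, repetitions allowed. The sets $\Phi T_i$ satisfy the same hypotheses, and $\norm{V-V'}\le2\norm{\Phi V-\Phi V'}$ for $V,V'\in\mathcal V$. We may therefore assume $T_i\subset\R^d$ with $1\le\log d\lesssim\ell$, provided that we construct a cover of radius $16u$ with centres in $\mathcal V$. Put $p=\lceil u^{-2}\log d\rceil$.

\emph{Step 1: Rounding in one seminorm.}
Let $Q\succeq0$ have trace one, and set $w_i=\E\max_{v\in T_i}\sprod{Q^{1/2}g,v}$. The columns can be chosen independently of each other, so every $y\in\R^d$ satisfies
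\[
\sum_i\max_{v\in T_i}\sprod{y,v}^2=\max_{v_1,\dots,v_k}\norm{[v_1,\dots,v_k]^Ty}^2\le\kappa\norm y^2 .
\]
With $y=Q^{1/2}g$, Jensen's inequality gives $\sum_iw_i^2\le\kappa$.

Choose a maximal subset $T_i(Q)\subseteq T_i$ whose points have mutual distances larger than $u$ in the seminorm $\norm{Q^{1/2}\,\cdot\,}$. By maximality, there is a map $\pi_{i,Q}:T_i\to T_i(Q)$ with $\norm{Q^{1/2}(v-\pi_{i,Q}(v))}\le u$. By (F2),
\begin{equation}\label{eq:cost}
\sum_{i=1}^k\log\abs{T_i(Q)}\le C_0\kappa/u^2 .
\end{equation}
We fix these sets and maps for every $Q$, before any element of $\mathcal V$ is considered.

\emph{Step 2: Selecting the seminorms.}
Now fix $V=[c_1v_1,\dots,c_kv_k]\in\mathcal V$ and define
\[
D_i(Q)=\tfrac18\big(v_i-\pi_{i,Q}(v_i)\big)\big(v_i-\pi_{i,Q}(v_i)\big)^T,\qquad
\bar D(Q)=\sum_ic_i^2D_i(Q).
\]
Then $0\preceq D_i(Q)\preceq\frac12I$ and $\tr(QD_i(Q))\le u^2/8$. Starting from $X_0=Y_0=0$, put, for $t=1,\dots,p$,
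\[
Q_t=\frac{e^{X_{t-1}}}{\tr e^{X_{t-1}}},\qquad
X_t=X_{t-1}+D_{i_t}(Q_t),\qquad
Y_t=Y_{t-1}+\tfrac12\bar D(Q_t)-D_{i_t}(Q_t),
\]
where $i_t\in[k]$ is chosen to minimize $\tr e^{Y_t}$.

Since $e^D\preceq I+2D$ for $0\preceq D\preceq I$, (F3) gives $\tr e^{X_t}\le(1+u^2/4)\tr e^{X_{t-1}}$. Hence
\begin{equation}\label{eq:X}
\lambda_{\max}(X_p)\le\log d+pu^2/4 .
\end{equation}
To control $Y_t$, draw an index $i$ with probability $c_i^2$. Abbreviate $D=D_i(Q_t)$, $\bar D=\bar D(Q_t)=\E D$ and $R=\frac12\bar D-D$. Then $\norm R\le1$, and
\[
\E R=-\tfrac12\bar D,\qquad \E R^2=\E D^2-\tfrac34\bar D^2\preceq\tfrac12\bar D .
\]
As $e^R\preceq I+R+R^2$, we obtain $\E e^R\preceq I$. By (F3), $\E\tr e^{Y_{t-1}+R}\le\tr e^{Y_{t-1}}$. The minimizing index does at least as well as this average, so $\tr e^{Y_p}\le d$ and $\lambda_{\max}(Y_p)\le\log d$. Since $X_p+Y_p=\frac12\sum_t\bar D(Q_t)$, it follows from \eqref{eq:X} that
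\begin{equation}\label{eq:average}
\Big\lVert\frac1p\sum_{t=1}^p\bar D(Q_t)\Big\rVert\le\frac{4\log d}p+\frac{u^2}2\le5u^2 .
\end{equation}

The choice of the indices depends on all of $V$. Once they are chosen, however, the matrices $X_t$, and hence $Q_1,\dots,Q_p$, can be recomputed from the list $(i_t,v_{i_t})_{t\in[p]}$ alone. There are at most $P^p$ such lists.

\emph{Step 3: Assigning the columns.}
Call $i$ heavy if $c_i^2>1/p$, and light otherwise. There are fewer than $p$ heavy indices, and for them we put $\hat v_i=v_i$. For each light index, draw $\tau(i)\in[p]$ uniformly and independently, and put $\hat v_i=\pi_{i,Q_{\tau(i)}}(v_i)$. The matrix $\hat V=[c_1\hat v_1,\dots,c_k\hat v_k]$ lies in $\mathcal V$, and
\[
(V-\hat V)(V-\hat V)^T=8\sum_{i\text{ light}}c_i^2D_i(Q_{\tau(i)}).
\]
The terms of the last sum are independent and lie between $0$ and $I/(2p)$. Their means add up to at most $\frac1p\sum_t\bar D(Q_t)$. Thus (F4) and \eqref{eq:average} give $\E\norm{V-\hat V}^2\le80u^2$. By \eqref{eq:cost}, the sum of $\log\abs{T_i(Q_{\tau(i)})}$ over the light indices has mean at most $C_0\kappa/u^2$. Markov's inequality, applied to both quantities, yields an assignment $\tau$ with
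\begin{equation}\label{eq:good}
\norm{V-\hat V}\le16u,\qquad\sum_{i\text{ light}}\log\abs{T_i(Q_{\tau(i)})}\le3C_0\kappa/u^2 .
\end{equation}

\emph{Step 4: Counting.}
As $V$ varies, there are at most $P^p$ lists in Step 2, at most $P^p$ choices of the heavy columns, and at most $p^k$ assignments $\tau$. For each combination that occurs, \eqref{eq:good} leaves at most $\exp(3C_0\kappa/u^2)$ choices of the light columns of $\hat V$. The logarithm of the number of centres is therefore at most
\[
2p\log P+k\log p+3C_0\kappa/u^2 .
\]
Inserting $p\lesssim\ell/u^2$ completes the proof.
\end{proof}

The passage from covering numbers to isometry constants is routine. We record the form we need and prove it in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:chaos}
Let $x\mapsto W_x$ be a linear, matrix-valued map with $\norm{W_x}_F^2\le2$ and $\norm{W_x}\le\rho$ on $\Sigma$. Put $\mathcal W=\{W_x:x\in\Sigma\}$, and suppose that, for some $J\ge1$,
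\[
\log\cN(\mathcal W,\rho u)\le J/u^2\qquad\text{for }1/(Nr)\le u\le1 .
\]
Let $\xi$ be a sub-Gaussian vector and $\delta,\epsilon\in(0,1)$. There is a constant $c_0>0$ such that, if $\rho^2(JL^2+\log(2/\epsilon))\le c_0\delta^2$, then with probability at least $1-\epsilon$,
\[
\sup_{x\in\Sigma}\big\lvert\norm{W_x\xi}^2-\norm{W_x}_F^2\big\rvert\le\delta .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $V_x=2^{-1/2}[B_1x_1,\dots,B_Nx_N]$ and $\rho=\sqrt{2/M}$. Then $Hx=W_x\xi$, where $\xi$ lists the entries of $G$ row by row and $W_x=\rho\,I_M\otimes V_x$. For complex $A$, we include the entries of $G'$ in $\xi$ and use $W_x=\rho\,I_M\otimes2^{-1/2}[V_x,\mathrm iV_x]$. In both cases, for all $x$,
\begin{equation}\label{eq:norms}
\norm{W_x}_F^2=\sum_i\norm{B_ix_i}^2,\qquad\norm{W_x}=\rho\norm{V_x}.
\end{equation}
On $\Sigma$, the first quantity differs from $\norm x^2$ by at most $\beta$. In particular, $\norm{W_x}_F^2\le2$ and $\norm{V_x}\le1$ there.

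We now cover $\{V_x:x\in\Sigma\}$. For $\K=\C$, we identify $\C^m$ with $\R^{2m}$. The complex operator norm of a matrix lies between one and $\sqrt2$ times the norm of the resulting real $2m\times N$ matrix, so we may work with the latter. Put $\kappa=\max\{1,\kappa_B\}$ and let $1/(50Nr)\le u\le1$.

In the unit sphere of each $\sigma_i$-dimensional coordinate subspace of $\K^{n_i}$, choose a $u$-net with at most $(3/u)^{2\sigma_i}$ points. Let $T_i$ be the image of the union of these nets under $2^{-1/2}B_i$. The sets $T_i$ lie in the unit ball, and their total size is at most $P=Ne^r(3/u)^{2r}$. Note that $\log P\lesssim rL$. By the definition of $\kappa_B$,
\begin{equation}\label{eq:transversal}
\norm{[v_i]_{i\in S}}^2\le\kappa\qquad\text{whenever }\abs S\le s\text{ and }v_i\in T_i .
\end{equation}

Let $x\in\Sigma$. Replacing each non-zero direction $x_i/\norm{x_i}$ by a net point in the same coordinate subspace turns $V_x$ into a matrix with columns $\norm{x_i}v_i$, where $v_i\in T_i$. This changes it by at most $u$ in the Frobenius norm. Next, round each $\norm{x_i}$ down to a multiple $c_i$ of $u/\sqrt\kappa$. By \eqref{eq:transversal}, this causes a further change of at most $u$ in the operator norm.

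The vector $\sqrt\kappa\,c/u$ has non-negative integer entries. Their sum is at most the sum of their squares, hence at most $\kappa/u^2$. So there are at most $(N+1)^{\kappa/u^2}$ possible vectors $c$, and each has a support of size $k\le\min\{s,\kappa/u^2\}$.

For each $c\ne0$, apply Lemma~\ref{lem:cover} on its support. Here $\ell\lesssim L$ and $\log(2\ell/u)\lesssim L$. Together with the zero matrix, this gives a cover of radius $34u$ in the real operator norm. Since $34\sqrt2<50$,
\[
\log\cN(\mathcal W,50\rho u)\lesssim\frac{\kappa L+rL^2}{u^2}.
\]
Thus Lemma~\ref{lem:chaos} applies with $J\lesssim\kappa_BL+rL^2$, and its condition follows from \eqref{eq:main}. By \eqref{eq:norms}, its conclusion gives $\delta_{s,\sigmas}(H)\le\beta+\delta$. The last assertion follows from \eqref{eq:kappa} and $r\ge1$, after enlarging $C$.
\end{proof}

\begin{rem}
The proof uses only that block $i$ ranges over a union of at most $e^r$ subspaces of dimension at most $r$, on which $B_i$ distorts squared norms by a relative error of at most $\beta$. With this reading of $r$, the theorem also covers deeper sparsity hierarchies.
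\end{rem}

\subsection{Necessity of the conditions}

The restricted norms are obstructions for every hierarchical operator, whether random or not.

\begin{prop}\label{prop:necessary}
Suppose that $\delta_{s,\sigmas}(H)\le1/2$.
\begin{enumerate}
\item If $\beta\le1$, then $M\ge\kappa_B/6$.
\item If $A$ has unit columns and all $\sigma_i$ equal $\sigma$, then $m\ge\sigma\kappa_A/3$.
\end{enumerate}
\end{prop}

Fix a family with $\beta\le1/4$, and let $M^*$ be the least number of rows of a top-level matrix achieving $\delta_{s,\sigmas}(H)\le1/2$. We have obtained
\[
\kappa_B/6\le M^*\lesssim\kappa_BL^3+rL^4 .
\]
This determines $M^*$ up to logarithms for each individual family with $\kappa_B\gtrsim\sigma$. If all $\sigma_i$ equal $\sigma$ and $s\ge m$, that condition holds automatically. Indeed, comparing the operator and Frobenius norms of $s\sigma$ admissible columns of $[B_1,\dots,B_N]$ gives $\kappa_B\ge(1-\beta)s\sigma/m$.

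The additive term in \eqref{eq:main} cannot be dropped.

\begin{prop}\label{prop:gauss}
Let $N=s\ge7$ and $0<\mu\le1$, and let $d$ be an integer with
\[
1\le d\le\min\Big\{\frac{6\log s}{\mu^2},\ \frac{(\mu s)^2}{384\log s}\Big\}.
\]
There is a real $\mu$-incoherent family with $\sigma=1$, $\beta=0$ and $r\le2sd$ that has the following property. For every $M\le\mu s\sqrt{d/(384\log s)}$, the matrix $A=G/\sqrt M$ with $G$ standard Gaussian gives $\delta_{s,\sigmas}(H)\ge1$ with probability at least $1-6/s$.
\end{prop}

Suppose that $(\mu s)^2\ge384\log s$ and take the largest admissible $d$. Gaussian matrices then need
\[
M\gtrsim\min\{s,(\mu s)^2/\log s\}.
\]
The question of Ref.~\cite{FGREW} therefore has a two-part answer. Among bounds that do not depend on the block sizes, the quadratic one is optimal up to logarithms. As soon as $r\lesssim\mu s$, Theorem~\ref{th:main} removes the square.

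The power of $r$ in \eqref{eq:main} is optimal as well. Fix $\eta\in(0,1)$, let $s$ be large, and take $\mu=s^{-\eta/2}$ and $d=\lfloor s^\eta\rfloor$. Then $\kappa_B\le2s^{1-\eta/2}$, $r^{1-\eta}\le2s^{1-\eta^2}$ and $L\lesssim\log s$, while $M\gtrsim s/\sqrt{\log s}$ is necessary. Hence no condition of the form $M\gtrsim(\kappa_B+r^{1-\eta})L^q$ with fixed $q$ can be sufficient.

The bounds of Ref.~\cite{FGREW} are deterministic, so one good matrix $A$ serves all families with given $\beta$ and $\mu$. In Theorem~\ref{th:main}, the family is fixed before $A$ is drawn. The next result shows that this change cannot be avoided.

\begin{prop}\label{prop:universal}
Let $N\ge s^2$ and $0<\mu\le1$. Suppose that $A\in\K^{M\times N}$ gives $\delta_{s,\sigmas}(H)\le1/2$ for every $\mu$-incoherent family with $n_i=1$ and $\beta=0$, in every dimension $m$. Then
\[
M\ge\tfrac16\min\{s,(\mu s)^{3/2}\}.
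\]
\end{prop}

\section{Randomly signed sub-level matrices}\label{sec:sub}

In applications, $A$ may be dictated by the antenna geometry while the code books can be designed. We therefore also prove a guarantee for a deterministic top-level matrix.

\begin{theo}\label{th:signs}
Let $A$ have unit columns. Let $B_1,\dots,B_N$ satisfy $\beta\le1$ and have entries of modulus at most $K/\sqrt m$. Form $H$ from $A$ and the matrices obtained by multiplying all rows of all $B_i$ by independent uniform signs. Put $\Lambda=\log(eNnm)$. There is a constant $C$ such that, for $\delta,\epsilon\in(0,1)$ and
\[
m\ge C\delta^{-2}K^2\sigma\kappa_A\big(\Lambda^4+\log(2/\epsilon)\big),
\]
we have $\delta_{s,\sigmas}(H)\le\beta+\delta$ with probability at least $1-\epsilon$.
\end{theo}

Up to logarithms, this replaces the term $(1+\beta)\delta_s(A)$ in \eqref{eq:old} by $K\sqrt{(1+\delta_s(A))\sigma/m}$, which can be small even if $\delta_s(A)$ is large. For bounded $K$ and equal $\sigma_i$, Proposition~\ref{prop:necessary} shows that the condition on $m$ is optimal up to logarithms for every $A$.

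The proof is more standard than that of Theorem~\ref{th:main}. It applies Maurey's empirical method, as used in Refs.~\cite{RV,KMR,ZGSL}, to each block separately. If $A$ is a unit-norm tight frame and the $B_i$ are isometries, the main theorem of Ref.~\cite{ZGSL} also applies, with total sparsity $s\sigma$. It requires $m$ of order $K^2s\sigma N/M$. Since $\kappa_A\le N/M$ in that case, the hierarchical structure saves a factor of at least $s$, up to logarithms.

Theorem~\ref{th:signs} covers independent Gaussian $B_i$ and the signed subsampled unitary matrices of \cite[Proposition 3.1]{FGREW}, because their laws are invariant under sign changes of the rows. In the Gaussian case, $K^2\lesssim\Lambda$ with high probability. If $A$ has independent uniform entries $\pm M^{-1/2}$, the usual norm bound for sub-Gaussian matrices \cite[Theorem 4.4.5]{V} and a union bound give $\kappa_A\lesssim1+s\log(eN/s)/M$ with high probability. For these ensembles, the HiRIP thus holds as soon as
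\[
m\gtrsim\sigma\quad\text{and}\quad Mm\gtrsim s\sigma,
\]
up to logarithms and for every $M\ge1$. Both conditions are necessary by Proposition~\ref{prop:necessary}, since $\kappa_A\ge\max\{1,s/M\}$. With their coherence bound $\mu^2\approx\sigma/m$, the results of Ref.~\cite{FGREW} ask for $Mm\gtrsim\min\{sm,s^2\sigma\}$.

\section{Conclusion}\label{sec:conclusion}

The top-level matrix of a hierarchical operator need not be a restricted isometry. When one level is randomized, the restricted norm of the other level governs the number of measurements. For incoherent families, this gives a linear dependence on $\mu s$, with the block sparsity entering additively.

Two questions remain. The logarithmic factors have not been optimized, and the earlier bounds have fewer of them. Moreover, the examples of Proposition~\ref{prop:gauss} make $r$ large through exponentially long blocks. They do not decide whether $r$ in \eqref{eq:main} can be replaced by a power of $\log n$ when $\sigma$ is much larger than $\kappa_B$.

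\begin{thebibliography}{99}
\bibitem{AW} R. Ahlswede, A. Winter, Strong converse for identification via quantum channels, IEEE Trans. Inf. Theory 48 (2002).
\bibitem{AK} S. Arora, S. Kale, A combinatorial, primal-dual approach to semidefinite programs, Proc. STOC 2007.
\bibitem{ADR} U. Ayaz, S. Dirksen, H. Rauhut, Uniform recovery of fusion frame structured sparse signals, Appl. Comput. Harmon. Anal. 41 (2016), arXiv:1407.7680.
\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore, M. Wakin, A simple proof of the restricted isometry property for random matrices, Constr. Approx. 28 (2008).
\bibitem{BKR} P. Boufounos, G. Kutyniok, H. Rauhut, Sparse recovery from combined fusion frame measurements, arXiv:0912.4988.
\bibitem{DJR} D. Dadush, H. Jiang, V. Reis, A new framework for matrix discrepancy: partial coloring bounds via mirror descent, arXiv:2111.03171.
\bibitem{Survey} J. Eisert, A. Flinth, B. Gro\ss, I. Roth, G. Wunder, Hierarchical compressed sensing, arXiv:2104.02721.
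\bibitem{FJ} A. Fengler, P. Jung, On the restricted isometry property of centered self Khatri-Rao products, arXiv:1905.09245.
\bibitem{FGREW} A. Flinth, B. Gro\ss, I. Roth, J. Eisert, G. Wunder, Hierarchical isometry properties of hierarchical measurements, Appl. Comput. Harmon. Anal. 58 (2022) 27--49, arXiv:2005.10379.
\bibitem{Bisparse} A. Flinth, I. Roth, G. Wunder, Bisparse blind deconvolution through hierarchical sparse recovery, arXiv:2210.11993.
\bibitem{FR} S. Foucart, H. Rauhut, A Mathematical Introduction to Compressive Sensing, Birkh\"auser, 2013.
\bibitem{KM} S. Khanna, C. R. Murthy, On the restricted isometry of the columnwise Khatri-Rao product, arXiv:1709.05789.
\bibitem{KMR} F. Krahmer, S. Mendelson, H. Rauhut, Suprema of chaos processes and the restricted isometry property, Comm. Pure Appl. Math. 67 (2014).
\bibitem{Kron} I. Roth, A. Flinth, R. Kueng, J. Eisert, G. Wunder, Hierarchical restricted isometry property for Kronecker product measurements, arXiv:1801.10433.
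\bibitem{HiHTP} I. Roth, M. Kliesch, A. Flinth, G. Wunder, J. Eisert, Reliable recovery of hierarchically sparse signals for Gaussian and Kronecker product measurements, arXiv:1612.07806.
\bibitem{RV} M. Rudelson, R. Vershynin, On sparse reconstruction from Fourier and Gaussian measurements, Comm. Pure Appl. Math. 61 (2008).
\bibitem{Tropp} J. A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. 8 (2015).
\bibitem{V} R. Vershynin, High-Dimensional Probability, Cambridge University Press, 2018.
\bibitem{WX} A. Wigderson, D. Xiao, Derandomizing the Ahlswede-Winter matrix-valued Chernoff bound using pessimistic estimators, and applications, Theory Comput. 4 (2008).
\bibitem{ZGSL} P. Zhang, L. Gan, S. Sun, C. Ling, Modulated unit-norm tight frames for compressed sensing, arXiv:1411.7630.
\end{thebibliography}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:chaos}}

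We use \cite[Theorem 3.1]{KMR}, with the $\gamma_2$-functional bounded by Dudley's integral. It states the following. Suppose that $\norm W\le\rho$ and $\norm W_F\le F$ on a set $\mathcal W$ of real or complex matrices, and put $\gamma=\int_0^\rho\sqrt{\log\cN(\mathcal W,u)}\,du$. Then, for a sub-Gaussian vector $\xi$ and $t>0$, the inequality
\[
\sup_{W\in\mathcal W}\big\lvert\norm{W\xi}^2-\norm W_F^2\big\rvert\le C_1(\gamma^2+\gamma F+\rho F)+t
\]
fails with probability at most
\[
2\exp\Big(-c_1\min\Big\{\frac{t^2}{\rho^2(\gamma+F)^2},\frac t{\rho^2}\Big\}\Big).
\]

The set $\Sigma$ is a union of at most $N^se^{sr}$ Euclidean unit balls of real dimension at most $2sr$. On each ball, $x\mapsto W_x$ is $\rho$-Lipschitz by linearity. Hence, for $0<u\le1$,
\[
\log\cN(\mathcal W,\rho u)\le s\log N+sr+2sr\log(3/u)\le4(Nr)^2\log(3/u).
\]
We use this bound below $u_0=1/(Nr)$ and the hypothesis above $u_0$. This gives
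\[
\gamma\le\rho\int_0^{u_0}2Nr\sqrt{\log(3/u)}\,du+\rho\int_{u_0}^1\frac{\sqrt J}u\,du\lesssim\rho\sqrt J\,L\le\sqrt{c_0}\,\delta .
\]
Take $F=\sqrt2$ and $t=\delta/2$. For small enough $c_0$, the deviation is at most $\delta$. Since $\rho^2\log(2/\epsilon)\le c_0\delta^2$, the failure probability is then at most $\epsilon$. \qed

\subsection{Proof of Proposition~\ref{prop:necessary}}

Choose a set $S$ of $s$ blocks and, for each $i\in S$, a submatrix $B_i'$ consisting of $\sigma_i$ columns of $B_i$. The corresponding submatrix $[a_i\otimes B_i']_{i\in S}$ of $H$ has squared norm at most $3/2$. Applying its adjoint to $y\otimes w$, with unit vectors $y\in\K^M$ and $w\in\K^m$, we get
\begin{equation}\label{eq:test}
\sum_{i\in S}\abs{\sprod{a_i,y}}^2\,\norm{(B_i')^*w}^2\le\tfrac32 .
\end{equation}
In addition, every column $b$ of $B_i$ satisfies $\norm{a_i}^2\norm b^2\ge1/2$.

1. Since $\norm b^2\le2$, we have $\norm{a_i}^2\ge1/4$. Choose $S$, the $B_i'$ and $w$ so that $\sum_{i\in S}\norm{(B_i')^*w}^2=\kappa_B$. Summing \eqref{eq:test} over an orthonormal basis of vectors $y$ gives $\kappa_B/4\le3M/2$.

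2. Here $\norm{B_i'}_F^2\ge\sigma/2$. Choose $S$ and $y$ so that $\sum_{i\in S}\abs{\sprod{a_i,y}}^2=\kappa_A$. Summing \eqref{eq:test} over an orthonormal basis of vectors $w$ gives $\sigma\kappa_A/2\le3m/2$. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

We give each block one column for every typical sign pattern of the first $d$ rows of $G$. Put $\alpha=\mu\sqrt{d/(6\log s)}$. The assumptions say that $\alpha\le1$ and $\max\{d,M\}\le\alpha s/8$.

Let $\Theta$ be the set of matrices $\theta=[\theta_1,\dots,\theta_s]\in\{\pm1\}^{d\times s}$ with $\abs{\sprod{\theta_i,\theta_j}}\le\sqrt{6d\log s}$ for all $i\ne j$. By Hoeffding's inequality, a uniform sign matrix lies outside $\Theta$ with probability at most $\binom s2\cdot2s^{-3}\le1/s$. Define $B_i:\R^\Theta\to\R^\Theta\otimes\R^{d+s}$ by
\[
B_ie_\theta=e_\theta\otimes\big(\sqrt{\alpha/d}\;\theta_i,\ \sqrt{1-\alpha}\;e_i\big).
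\]
Each $B_i$ has orthonormal columns, so $\beta=0$. For $i\ne j$, the matrix $B_i^TB_j$ is diagonal with entries $\alpha\sprod{\theta_i,\theta_j}/d$, which have modulus at most $\mu$. Finally, $r=\log(e\abs\Theta)\le2sd$.

If $M<d$, extend $G$ by independent Gaussian rows. Let $\theta$ be the sign pattern of the first $d$ rows, and put $d'=\min\{d,M\}$. The variables $\abs{G_{ji}}$ have mean $\sqrt{2/\pi}$ and variance $1-2/\pi$. By Chebyshev's inequality,
\[
\sum_{j\le d'}\sum_{i\le s}\abs{G_{ji}}\ge\frac{sd'}2
\]
holds with probability at least $1-5/s$. Suppose that this holds and that $\theta\in\Theta$. Together, these events have probability at least $1-6/s$.

Take $x_i=e_\theta/\sqrt s$ for all $i$, so that $x\in\Sigma$ is a unit vector. For $j\le d'$, the entry of $Hx\in\R^M\otimes\R^\Theta\otimes\R^{d+s}$ at position $(j,\theta,j)$ equals $\sqrt{\alpha/(sdM)}\sum_i\abs{G_{ji}}$. The Cauchy--Schwarz inequality now yields
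\[
\norm{Hx}^2\ge\frac{\alpha}{sdM}\cdot\frac1{d'}\Big(\frac{sd'}2\Big)^2=\frac{\alpha s}{4\max\{d,M\}}\ge2 .
\]
Hence $\delta_{s,\sigmas}(H)\ge1$. \qed

\subsection{Proof of Proposition~\ref{prop:universal}}

The sub-level matrices are unit vectors $b_i$, and the hypothesis forces $\norm{a_i}^2\ge1/2$. After normalizing the columns of $A$, we therefore still have $\norm{Hx}^2\le3$ for all $x\in\Sigma$ and all admissible families.

The family $b_i=(\sqrt\mu,\sqrt{1-\mu}\,e_i)$ is admissible and gives $\norm{Hx}^2\ge\mu\norm{Ax}^2$. Thus $\kappa_A\le3/\mu$. Put $\nu=\sqrt{3/(\mu s)}$, and join $i\ne j$ by an edge if $\abs{\sprod{a_i,a_j}}>\nu$. Every set $S$ of $s$ indices satisfies $\sum_{j\in S}\abs{\sprod{a_i,a_j}}^2\le\kappa_A\le s\nu^2$, so all degrees are smaller than $s$. As $N\ge s^2$, greedy selection produces an independent set $S$ of size $s$.

Let $\alpha=\min\{1,\mu/\nu\}$. Define a second family by $b_i=(\sqrt\alpha\,\overline{a_i},\sqrt{1-\alpha}\,e_i)$ for $i\in S$, and $b_i=(0,e_i)$ otherwise. It is admissible because $\alpha\nu\le\mu$. Let $x$ be the normalized indicator vector of $S$. The $M\times M$ matrix $\sum_{i\in S}a_ia_i^*$ has trace $s$, so
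\[
3\ge\norm{Hx}^2\ge\frac\alpha s\Big\lVert\sum_{i\in S}a_ia_i^*\Big\rVert_F^2\ge\frac{\alpha s}M .
\]
Since $\alpha s=\min\{s,(\mu s)^{3/2}/\sqrt3\}$ and $3\sqrt3<6$, this is the desired bound. \qed

\subsection{Proof of Theorem~\ref{th:signs}}

Let $\xi$ list the $mN$ signs, grouped by row index. Up to the order of its entries, $Hx$ equals $W_x\xi$, where
\[
W_x=\bigoplus_{k=1}^mA\,\diag\big((B_1x_1)_k,\dots,(B_Nx_N)_k\big).
\]
The columns of $A$ are normalized, so $\norm{W_x}_F^2=\sum_i\norm{B_ix_i}^2$. On $\Sigma$, this differs from $\norm x^2$ by at most $\beta$. For any $x$ with at most $s$ non-zero blocks,
\begin{equation}\label{eq:sup}
\norm{W_x}\le\sqrt{\kappa_A}\,\max_i\norm{B_ix_i}_\infty .
\end{equation}
Put $R=K\sqrt{\sigma/m}$. For $x\in\Sigma$, we have $\norm{B_ix_i}_\infty\le Km^{-1/2}\norm{x_i}_1\le R\norm{x_i}$. We may thus take $\rho=\sqrt{\kappa_A}\,R$ in Lemma~\ref{lem:chaos}.

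Fix $0<u\le1$ and $x\in\Sigma$. We build an approximation $\hat x$ block by block. If $\norm{x_i}\le u$, put $\hat x_i=0$, so that $\norm{B_i(x_i-\hat x_i)}_\infty\le Ru$. Otherwise, set
\[
q_i=\lceil\Lambda\norm{x_i}^2/u^2\rceil\le2\Lambda\norm{x_i}^2/u^2,\qquad
h_i=u\sqrt{2\sigma q_i/\Lambda}\ge\sqrt{2\sigma}\,\norm{x_i}.
\]
Then $\norm{\operatorname{Re}x_i}_1+\norm{\operatorname{Im}x_i}_1\le h_i$. Consequently, $x_i$ is the mean of a random vector of the form $h_i\omega e_j$, with $j\in[n_i]$ and $\omega\in\{\pm1,\pm\mathrm i\}\cap\K$. Let $\hat x_i$ be the average of $q_i$ independent copies. The image of each copy under $B_i$ has entries of modulus at most $h_iK/\sqrt m$. Hoeffding's inequality and a union bound over their real and imaginary parts show that some realization satisfies
\[
\norm{B_i(x_i-\hat x_i)}_\infty\lesssim\frac{h_iK}{\sqrt m}\sqrt{\frac\Lambda{q_i}}=\sqrt2\,Ru .
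\]
The vector $x-\hat x$ has at most $s$ non-zero blocks, so \eqref{eq:sup} gives $\norm{W_x-W_{\hat x}}\lesssim\rho u$.

The list of all sampled triples $(i,j,\omega)$ determines the numbers $q_i$, hence the $h_i$, and hence $\hat x$. Its length is $\sum_iq_i\le2\Lambda/u^2$. There are therefore at most $(4Nn+1)^{2\Lambda/u^2}$ possible vectors $\hat x$. After rescaling $u$ by a constant, the hypothesis of Lemma~\ref{lem:chaos} holds with $J\lesssim\Lambda^2$. Since $L\le\Lambda$, the assumed bound on $m$ implies the condition of that lemma, and $\delta_{s,\sigmas}(H)\le\beta+\delta$ holds with probability at least $1-\epsilon$. \qed

\end{document}
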